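\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\hX}{\widehat{\mathcal X}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\Cpar}{\mathcal C_{\mathrm{par}}}

\begin{document}

\title[The curve graph of an Artin group of type $D$]{Surviving curves on orbifolds and the curve graph of an Artin group of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the graph of irreducible parabolic subgroups of the Artin group of type $D_n$ is Gromov hyperbolic for every $n\geq 4$. This settles the conjecture of Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest for the remaining infinite family of spherical type. The proof models the graph on a surviving curve complex of an orbifold, which we show is hyperbolic whatever the orders of the cone points.
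\end{abstract}

\maketitle

\section{Introduction}

The braid group $\B_n$ acts on the curve graph of the $n$--punctured disk, and Masur and Minsky \cite{MM} proved that this graph is Gromov hyperbolic. Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest \cite{CGGW} found a description of the curve graph that makes sense for any Artin group $A$ of spherical type. A \emph{parabolic subgroup} of $A$ is a conjugate of the subgroup generated by a subset of the standard generators. It is \emph{irreducible} if the subset spans a nonempty connected subdiagram, and in that case its center is infinite cyclic. Write $z_P$ for a generator of the center of such a subgroup $P$. The \emph{graph of irreducible parabolic subgroups} $\Cpar(A)$ has a vertex for each proper irreducible parabolic subgroup, and distinct vertices $P,Q$ are adjacent when $z_P$ and $z_Q$ commute.

It is conjectured in \cite{CGGW} that $\Cpar(A)$ is hyperbolic. Here $A$ should be irreducible of rank at least three, so that the graph is connected. In type $A_n$ this is the theorem of Masur and Minsky, and in type $B_n$ it was proved by Calvez and Cisneros de la Cruz \cite{CC}. We prove it for the third and last infinite family.

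\begin{theorem}[Hyperbolicity in type $D$]\label{T:main}
For every $n\geq4$, the graph of irreducible parabolic subgroups of the Artin group of type $D_n$ is Gromov hyperbolic.
\end{theorem}

\begin{corollary}\label{C:main}
Let $A$ be an irreducible Artin group of spherical type and rank at least three. If $A$ is not of type $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$, then $\Cpar(A)$ is Gromov hyperbolic.
\end{corollary}

Our method does not reach the six exceptional groups, and we make no claim about them.

In types $A_n$ and $B_n$ the graph is isomorphic to the curve graph of a punctured disk. In type $D_n$ we use instead the main idea of G\"ultepe, Leininger and Pho-on \cite{GLP}. Let $S$ be a punctured surface, let $z\in S$, and put $\dot S=S\smallsetminus\{z\}$. Discard from the curve complex of $\dot S$ the curves that become peripheral when $z$ is filled in. What remains is the \emph{surviving curve complex} $\C^s(\dot S)$. Through the Birman exact sequence it is a bundle of Bass--Serre trees over the curve complex of $S$, and it is shown in \cite{GLP} to be hyperbolic.

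Now replace some punctures of $S$ by cone points, obtaining an orbifold $\Orb$. The Bass--Serre trees of $\pi_1\Orb$ fit together into a graph $\X(\Orb)$, which we call the \emph{surviving complex of $\Orb$}; see Definition~\ref{D:X}.

\begin{theorem}\label{T:orbifold}
Let $S$ be a connected orientable surface of genus $g$ with $n\geq1$ punctures, where $3g-3+n\geq2$. Let $\Orb$ be obtained from $S$ by replacing any set of punctures by cone points, of any orders at least two. Then $\X(\Orb)$ is Gromov hyperbolic, with a constant depending only on that of $\C^s(\dot S)$.
\end{theorem}

The graph $\X(\Orb)$ is the quotient of the $1$--skeleton of $\C^s(\dot S)$ by the kernel of $\pi_1S\to\pi_1\Orb$. This kernel is generated by powers of Dehn twists in discarded curves. For type $D_n$ the powers are squares, far too small for the usual arguments that lift triangles from a quotient. We lift \emph{ladders} instead. A geodesic segment in the universal cover of $\Orb$ traces a geodesic in every one of the trees. The union of these geodesics is a retract of $\X(\Orb)$, and it is isomorphic to a retract of $\C^s(\dot S)$. A median construction then passes from ladders to triangles.

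To apply Theorem~\ref{T:orbifold}, let $\Orb$ be the plane with $n$ cone points of order two. Each cusp of its universal cover determines a copy of the curve graph of $S$ inside $\X(\Orb)$. Let $\hX$ be the result of coning off these copies.

\begin{theorem}\label{T:model}
Let $A$ be the Artin group of type $D_n$, with $n\geq4$. There is a map $\Psi$ from the vertices of $\hX$ onto the vertices of $\Cpar(A)$ such that for all $u,v$,
\[ d(\Psi(u),\Psi(v))\leq d(u,v)\leq 5\,d(\Psi(u),\Psi(v))+5.\]
\end{theorem}

\subsection{Historical discussion}
Calvez and Wiest \cite{CW1} attached a hyperbolic graph, the additional length graph, to every Garside group. In \cite{CW2} they compared it with $\Cpar(A)$ and showed that $\Cpar(A)$ has infinite diameter, leaving its hyperbolicity open. Besides type $B_n$, the paper \cite{CC} treats the Euclidean types $\widetilde A_n$ and $\widetilde C_n$. Hagen, Martin and Sisto \cite{HMS} treat Artin groups of large and hyperbolic type. The group of type $D_4$ is special, since modulo its center it is commensurable with the mapping class group of the thrice-punctured torus \cite{Sor}. To our knowledge, Theorem~\ref{T:main} was not known for any $n\geq5$. The description of type $D_n$ by orbifold braids that we use is due to Allcock \cite{All}; see also Crisp and Paris \cite{CP}.

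The tree fibers were found by Kent, Leininger and Schleimer \cite{KLS}. Ladders and their retractions go back to Mitra \cite{Mit}. In curve complexes they appear as the weakly convex sets from which universal Cannon--Thurston maps are built in \cite{LMS} and \cite{GLP}. Deducing hyperbolicity of a bundle from that of its ladders, by way of tripods, is the strategy of Mj and Sardar \cite{MjS}. Their theorem assumes that nearby fibers are uniformly quasi-isometric, which fails here, so we argue directly. Quotients of curve graphs by \emph{large} powers of Dehn twists were shown to be hyperbolic by Dahmani, Hagen and Sisto \cite{DHS}. The new step in this paper is the lifting of ladders in Proposition~\ref{P:lift}, which works for every exponent.

\subsection{Outline}
Section~\ref{S:prelim} collects background and defines $\X(\Orb)$. Ladders are constructed and lifted in Section~\ref{S:ladders}, and Theorem~\ref{T:orbifold} is proved in Section~\ref{S:hyp}. In Section~\ref{S:twists} we attach a parabolic subgroup and a Dehn twist to each vertex of $\hX$. Section~\ref{S:final} uses these to prove Theorems~\ref{T:model} and~\ref{T:main}.

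\section{Preliminaries}\label{S:prelim}

Throughout, $S$ and $\Orb$ are as in Theorem~\ref{T:orbifold}, and we regard $S$ as the complement of the cone points in $\Orb$. The orbifold Euler characteristic of $\Orb$ is negative. Fix a complete hyperbolic metric of finite area on $\Orb$. Let $p\colon\HH\to\Orb$ be the universal cover and $\Lambda=\pi_1\Orb$ its deck group.

\subsection{Notation and conventions}
Edges of graphs have length one. A connected graph is \emph{$\delta$--hyperbolic} if each side of each geodesic triangle lies in the closed $\delta$--neighborhood of the other two. We take $\delta$ to be a positive integer. In such a graph, two geodesics whose corresponding endpoints are at most $r$ apart are at Hausdorff distance at most $r+2\delta$.

We need two criteria for hyperbolicity. The first is due to Masur--Schleimer \cite{MS} and Bowditch \cite{Bow}.

\begin{proposition}\label{P:guess}
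Let $X$ be a connected graph and $K>0$. Suppose that each pair of vertices $u,v$ lies in a connected subgraph $\eta(u,v)$, and that
\begin{enumerate}
\item $\eta(u,v)$ lies in the $K$--neighborhood of $\eta(u,w)\cup\eta(w,v)$ for all $u,v,w$;
\item $\eta(u,v)$ has diameter at most $K$ when $d(u,v)\leq1$.
\end{enumerate}
Then $X$ is hyperbolic, with a constant depending only on $K$.
\end{proposition}

The second is due to Kapovich and Rafi \cite[Proposition~2.6]{KR}.

\begin{proposition}\label{P:cone}
Let $X$ be a $\delta$--hyperbolic graph and $\{X_j\}$ a family of connected $K$--quasiconvex subgraphs. Join two vertices by a new edge whenever they lie in a common $X_j$. The resulting graph is hyperbolic, with a constant depending only on $\delta$ and $K$.
\end{proposition}

\subsection{Curves and dual trees}\label{S:trees}
A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves in $S$. The curve graph $\C(S)$ joins distinct curves that can be made disjoint, and it is connected. A \emph{cell} is a vertex or an edge of $\C(S)$, viewed as a multicurve with one or two components.

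Call a curve \emph{degenerate} if it bounds a disk in $\Orb$ containing exactly two cone points, both of order two. We recall the standard facts about geodesic representatives; see \cite[Chapter~13]{Thu} and \cite{TWZ}. A nondegenerate curve $\alpha$ is represented by a simple closed geodesic $\alpha^*\subset S$. A degenerate curve $\alpha$ is represented by the boundary of a small neighborhood of a simple geodesic segment $\alpha^*$ joining the two cone points. In both cases $p^{-1}(\alpha^*)$ is a locally finite union of disjoint complete geodesics. If $\alpha$ and $\beta$ are adjacent in $\C(S)$, then $\alpha^*\cap\beta^*=\emptyset$.

For a cell $M$, let $M^\epsilon$ be the union of the $\alpha^*$ for $\alpha\in M$, with each segment replaced by the boundary of its $\epsilon$--neighborhood. For small $\epsilon$ this is a multicurve in $S$ representing $M$. Let $T_M$ be the dual tree. Its vertices are the components of $\HH\smallsetminus p^{-1}(M^\epsilon)$, called \emph{regions}, and its edges are the components of $p^{-1}(M^\epsilon)$. A region lying over the disk bounded by a degenerate curve is a \emph{strip}. We write $\Lambda_u$ for the stabilizer in $\Lambda$ of a vertex $u$. The following properties can be read off from this description.

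\begin{itemize}
\item[(T1)] Edge stabilizers are infinite cyclic, generated by hyperbolic isometries. Vertex stabilizers are not cyclic. Hence $u$ is the only vertex of $T_M$ fixed by $\Lambda_u$, and $\Lambda_u$ has trivial centralizer in the Fuchsian group $\Lambda$.
\item[(T2)] A strip has two edges and infinite dihedral stabilizer, and its neighbors are not strips. If a nontrivial element of $\Lambda$ fixes two distinct edges, then these run along the same geodesic, so they are the two edges of a strip.
\item[(T3)] If $M=\{\alpha,\beta\}$, there is an equivariant map $c_\alpha\colon T_M\to T_\alpha$ that collapses the edges dual to $\beta$ and is a bijection on the other edges. It carries geodesics onto geodesics and medians to medians, and the preimage of a vertex is a subtree.
\end{itemize}

Any representative of $M$ in $S$ may be used in place of $M^\epsilon$. An isotopy between two representatives induces an equivariant isomorphism of dual trees, and by (T1) there is only one such isomorphism.

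\subsection{The surviving complex of an orbifold}

\begin{definition}\label{D:X}
The graph $\X(\Orb)$ is obtained from the disjoint union of the trees $T_\alpha$, over all curves $\alpha$, as follows. For each edge $M=\{\alpha,\beta\}$ of $\C(S)$ and each vertex $w\in T_M$, add an edge joining $c_\alpha(w)$ to $c_\beta(w)$. The added edges are \emph{horizontal}, and the edges of the trees $T_\alpha$ are \emph{vertical}.
\end{definition}

This graph is connected. Every automorphism of $\Lambda$ induced by a homeomorphism of $\Orb$ acts on it.

With no cone points we obtain a graph $\X(S)$, which is the $1$--skeleton of $\C^s(\dot S)$ by \cite[Section~7]{KLS}; see also \cite[Section~2.4]{GLP}. Indeed, the multicurves of $\dot S$ that map bijectively to a cell $M$ correspond to the vertices of $T_M$, the vertex recording the region that contains $z$. The vertical edges correspond to pairs of curves bounding an annulus around $z$. The result we take from \cite{GLP} is its Theorem~4.1.

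\begin{theorem}[G\"ultepe--Leininger--Pho-on]\label{T:GLP}
The graph $\X(S)$ is $\delta_S$--hyperbolic for some $\delta_S$.
\end{theorem}

\subsection{Artin groups of type $D$}\label{S:artin}
Let $n\geq4$. The Artin group $A$ of type $D_n$ has generators $s_0,\dots,s_{n-1}$. Its diagram joins $s_0$ to $s_2$, and $s_i$ to $s_{i+1}$ for $1\leq i\leq n-2$. Joined generators satisfy the braid relation, and the other pairs commute. The center of an irreducible parabolic subgroup $P$ is infinite cyclic, and its generator $z_P$ has nonzero exponent sum \cite{BS,Del}.

Take $S=\mathbb C\smallsetminus\{1,\dots,n\}$, and let $\Orb$ have cone points of order two at $1,\dots,n$. With a basepoint near infinity,
\[ \Lambda=\langle t_1,\dots,t_n\mid t_1^2,\dots,t_n^2\rangle .\]
Put $b_k=t_1\cdots t_k$, so that $b_n$ is the loop around the puncture at infinity. The braid group $\B_n=\langle s_1,\dots,s_{n-1}\rangle$ is the mapping class group of a large disk with these $n$ marked points. It acts on $\Lambda$ by Artin's formulas, and we form $G=\Lambda\rtimes\B_n$. Thus
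\[ s_it_is_i^{-1}=t_it_{i+1}t_i^{-1},\qquad s_it_{i+1}s_i^{-1}=t_i,\qquad s_it_js_i^{-1}=t_j\quad(j\neq i,i+1).\]

\begin{proposition}[\cite{All,CP}]\label{P:G}
Setting $s_0=t_1s_1t_1$ identifies $G$ with $A\rtimes\langle t_1\rangle$. Conjugation by $t_1$ exchanges $s_0$ and $s_1$ and fixes the other generators of $A$.
\end{proposition}

To recall why, let $F_n$ be the free group on $t_1,\dots,t_n$. Then $F_n\rtimes\B_n$ is the Artin group of type $B_n$, with additional generator $t_1^{-1}$. Imposing $t_1^2=1$ gives $G$. It also turns the relation of length four into $s_0s_1=s_1s_0$, and the resulting presentation is that of $A\rtimes\mathbb Z/2$.

In particular $G$ permutes the parabolic subgroups of $A$. For $2\leq k\leq n$ put
\[ \B_k=\langle s_1,\dots,s_{k-1}\rangle,\qquad I_k=\langle t_1,\dots,t_k\rangle,\qquad O_k=\langle b_k,t_{k+1},\dots,t_n\rangle .\]
The group $\B_k$ normalizes $I_k$ and centralizes $O_k$. Both $I_k\rtimes\B_k$ and $\langle s_0,\dots,s_{k-1}\rangle\rtimes\langle t_1\rangle$ are generated by $t_1,s_1,\dots,s_{k-1}$, so
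\begin{equation}\label{E:Dk}
\langle s_0,\dots,s_{k-1}\rangle=A\cap(I_k\rtimes\B_k).
\end{equation}
Let $\alpha_k$ be the round circle enclosing $1,\dots,k$. It is a curve when $k<n$. The Dehn twist in $\alpha_k$ is the full twist $\Delta_k^2$, which is central in $\B_k$ and acts on $I_k$ as conjugation by $b_k$.

\section{Sections and ladders}\label{S:ladders}

In this section $\Orb$ is again arbitrary, and may have no cone points. We describe a supply of isometrically embedded subgraphs of $\X(\Orb)$, and then show that enough of them are hyperbolic.

\begin{definition}
A \emph{subbundle} $Y$ is a choice of a nonempty subtree $Y_M\subset T_M$ for each cell $M$, such that $c_\alpha(Y_M)=Y_\alpha$ whenever $M$ is an edge containing $\alpha$. We identify $Y$ with the subgraph of $\X(\Orb)$ formed by the trees $Y_\alpha$ and the horizontal edges given by the vertices of the $Y_M$.

A \emph{section} is a subbundle $\sigma$ for which each $\sigma_M$ is a single vertex. The \emph{ladder} $L(\sigma,\sigma')$ of two sections is the subbundle with $L(\sigma,\sigma')_M=[\sigma_M,\sigma'_M]$.
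\end{definition}

Ladders are subbundles by (T3). For the same reason, the medians of three sections, taken in each tree, form a section.

\begin{lemma}\label{L:retract}
Every subbundle $Y$ is a $1$--Lipschitz retract of $\X(\Orb)$, and so is connected and isometrically embedded. If $Y$ lies in a $\delta$--hyperbolic subbundle, then $Y$ is $\delta$--hyperbolic.
\end{lemma}

\begin{proof}
Let $r_M\colon T_M\to Y_M$ be the nearest point projection. We claim that $c_\alpha r_M=r_\alpha c_\alpha$ when $M=\{\alpha,\beta\}$. For a vertex $w\in T_M$, the geodesic $[w,r_M(w)]$ contains no edge of $Y_M$. Each edge of $Y_\alpha$ is the image of exactly one edge of $T_M$, and that edge lies in $Y_M$. So the geodesic $[c_\alpha(w),c_\alpha r_M(w)]$ contains no edge of $Y_\alpha$. Since it ends in $Y_\alpha$, it ends at $r_\alpha c_\alpha(w)$, which proves the claim.

The maps $r_\alpha$ send vertical edges to vertical edges or to vertices. By the claim, they send the endpoints of the horizontal edge given by $w$ to the endpoints of the one given by $r_M(w)$. They therefore define the retraction. The last statement holds because $Y$ is isometrically embedded in the larger subbundle.
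\end{proof}

Call $x\in\HH$ \emph{generic} if $p(x)$ is not a cone point and lies on no $\alpha^*$. Almost every point is generic. A generic point defines a section $\sigma^x$, where $\sigma^x_M$ is the region containing $x$ when $\epsilon$ is small. This does not depend on $\epsilon$, because shrinking $\epsilon$ is an isotopy of $M^\epsilon$ that misses $p(x)$. Each vertex of $T_\alpha$ other than a strip equals $\sigma^x_\alpha$ for a set of $x$ of positive measure.

\begin{proposition}\label{P:lift}
Let $x,y\in\HH$ be generic, and suppose that the geodesic segment $[x,y]$ contains no preimage of a cone point. Then $L(\sigma^x,\sigma^y)$ is isomorphic, as a graph, to a ladder in $\X(S)$. In particular it is $\delta_S$--hyperbolic.
\end{proposition}

\begin{proof}
Since $p^{-1}(S)\to S$ is a covering, the universal cover $\widetilde S$ of $S$ covers $p^{-1}(S)\subset\HH$. For a cell $M$, let $\widetilde T_M$ be the tree dual to the preimage of $M^\epsilon$ in $\widetilde S$. These are the trees that make up $\X(S)$. The map $\widetilde S\to\HH$ sends lifts of $M^\epsilon$ to lifts of $M^\epsilon$ and regions into regions. It therefore induces maps $\phi_M\colon\widetilde T_M\to T_M$ that take edges to edges and commute with the collapsing maps.

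Lift $[x,y]$ to a path $\gamma$ in $\widetilde S$. The regions containing its two endpoints, for $\epsilon$ small, define sections $\tilde\sigma$ and $\tilde\sigma'$ of $\X(S)$, just as above.

Fix $M$. We claim that for small $\epsilon$ the segment $[x,y]$ meets each component of $p^{-1}(M^\epsilon)$ at most once, and transversely. For a component that is a geodesic, this holds because $x$ and $y$ do not lie on it. Each other component is an equidistant curve of a geodesic $\ell$. Only finitely many such $\ell$ come within distance one of $[x,y]$. If $\ell$ misses $[x,y]$, so do its equidistant curves once $\epsilon$ is small. If $\ell$ crosses $[x,y]$, then the signed distance to $\ell$ has nonvanishing derivative along $[x,y]$, so it takes each of the values $\pm\epsilon$ at most once. This proves the claim.

The edge path traced by $[x,y]$ in $T_M$ thus repeats no edge, and is the geodesic $[\sigma^x_M,\sigma^y_M]$. It is the image under $\phi_M$ of the edge path traced by $\gamma$ in $\widetilde T_M$. So that path repeats no edge either, and is the geodesic $[\tilde\sigma_M,\tilde\sigma'_M]$. Hence $\phi_M$ restricts to an isomorphism
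\[ [\tilde\sigma_M,\tilde\sigma'_M]\longrightarrow[\sigma^x_M,\sigma^y_M].\]
Taking $M$ to be a vertex of $\C(S)$, we get bijections on the vertices and vertical edges of the two ladders. Taking $M$ to be an edge, we get a bijection on horizontal edges. It respects endpoints because the $\phi_M$ commute with collapsing. So $L(\tilde\sigma,\tilde\sigma')\cong L(\sigma^x,\sigma^y)$. The first ladder is $\delta_S$--hyperbolic by Theorem~\ref{T:GLP} and Lemma~\ref{L:retract}.
\end{proof}

\section{Hyperbolicity of the surviving complex of an orbifold}\label{S:hyp}

We now prove Theorem~\ref{T:orbifold}. A triangle in $\HH$ may enclose preimages of cone points, so its three ladders need not lift simultaneously. The next lemma shows that it is enough to lift them one at a time.

\begin{lemma}\label{L:tripod}
Let $\sigma^1,\sigma^2,\sigma^3$ be sections whose three ladders $L_{ij}=L(\sigma^i,\sigma^j)$ are $\delta$--hyperbolic. Let $u_i$ be a vertex of $\sigma^i$, and let $g_{ij}$ be a geodesic in $L_{ij}$ joining $u_i$ and $u_j$. Then $g_{12}$ lies in the $(9\delta+2)$--neighborhood of $g_{13}\cup g_{23}$.
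\end{lemma}

\begin{proof}
By Lemma~\ref{L:retract}, distances in any subbundle agree with those in $\X(\Orb)$. Let $\mu$ be the median of the three sections and put $L_i=L(\sigma^i,\mu)$. In each tree, $[\sigma^i_M,\sigma^j_M]$ is the union of $[\sigma^i_M,\mu_M]$ and $[\mu_M,\sigma^j_M]$, and these meet only at $\mu_M$. Hence, as graphs,
\[ L_{ij}=L_i\cup L_j\quad\text{and}\quad L_i\cap L_j=\mu .\]
It follows that $g_{ij}$ contains a vertex $o$ of $\mu$.

Let $q_i$ be a vertex of $\mu$ nearest to $u_i$. Choose geodesics $h_i\subset L_i$ joining $u_i$ to $q_i$, and $k_{ij}\subset\mu$ joining $q_i$ to $q_j$.

We claim that the part of $g_{ij}$ between $u_i$ and $o$ comes within $2\delta+1$ of $q_i$. This is clear if $h_i$ has length at most $\delta+1$. Otherwise, let $y\in h_i$ be at distance $\delta+1$ from $q_i$, so that $d(y,\mu)=\delta+1$. Consider the triangle in $L_{ij}$ formed by $h_i$, that part of $g_{ij}$, and a geodesic in $\mu$ from $q_i$ to $o$. The point $y$ is more than $\delta$ from the third side, so it is within $\delta$ of the second. This proves the claim. Likewise, the part of $g_{ij}$ between $o$ and $u_j$ comes within $2\delta+1$ of $q_j$.

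So $g_{ij}$ is a concatenation of three geodesics whose endpoints are within $2\delta+1$ of those of $h_i$, $k_{ij}$ and $h_j$, respectively. All of these lie in $L_{ij}$. The Hausdorff distance between $g_{ij}$ and $h_i\cup k_{ij}\cup h_j$ is therefore at most $4\delta+1$.

Finally, $\mu$ is $\delta$--hyperbolic by Lemma~\ref{L:retract}. So $h_1\cup k_{12}\cup h_2$ lies in the $\delta$--neighborhood of $h_1\cup k_{13}\cup k_{23}\cup h_2$. The lemma follows, since $2(4\delta+1)+\delta=9\delta+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:orbifold}]
For a vertex $u$ of $\X(\Orb)$, put $u^\circ=u$ if $u$ is not a strip. If $u$ is a strip, let $u^\circ$ be one of its two vertical neighbors. Choose a generic point $x_u$ such that $\sigma^{x_u}$ contains $u^\circ$. There are countably many vertices, so we may make these choices one at a time. At each stage we avoid the countably many geodesics that pass through an earlier point and a preimage of a cone point. Then Proposition~\ref{P:lift} applies to every pair $x_u,x_v$.

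For each unordered pair $u,v$, choose a geodesic in $L(\sigma^{x_u},\sigma^{x_v})$ joining $u^\circ$ and $v^\circ$. Let $\eta(u,v)$ be its union with $[u,u^\circ]$ and $[v,v^\circ]$. By Proposition~\ref{P:lift} and Lemma~\ref{L:tripod}, condition (1) of Proposition~\ref{P:guess} holds with $K=9\delta_S+2$. If $d(u,v)\leq1$, then the chosen geodesic has length at most $3$, because ladders are isometrically embedded. So $\eta(u,v)$ has diameter at most $5$, and condition (2) holds as well.
\end{proof}

\section{Cusps, twists and parabolic subgroups}\label{S:twists}

From now on $S$, $\Orb$, $A$ and $G$ are as in Section~\ref{S:artin}. The surface $S$ is a sphere with $n+1\geq5$ punctures, so Theorem~\ref{T:orbifold} applies. An element $g\in G$ with image $\bar g\in\B_n$ acts on $\X(\Orb)$ by sending $u\in T_\alpha$ to the vertex of $T_{\bar g\alpha}$ with stabilizer $g\Lambda_ug^{-1}$.

\subsection{Coning off the cusps}
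A \emph{cusp subgroup} of $\Lambda$ is a conjugate $H$ of $\langle b_n\rangle$. In each tree $T_M$, the group $H$ fixes the region containing a small $H$--invariant horoball. By (T1), a nontrivial element of $H$ fixes no edge, and hence no other vertex. These fixed vertices form a section $\sigma^H$. It is the analogue of the curve complex of a witness in \cite[Section~2.5]{GLP}.

Let $\hX$ be obtained from $\X(\Orb)$ by adding a vertex for each cusp subgroup $H$ and joining it to every vertex of $\sigma^H$. We call the new vertices \emph{cusps}. The action of $G$ extends to $\hX$. The stabilizer $\Lambda_u$ of a cusp $u$ is the corresponding cusp subgroup, since that subgroup is its own normalizer in $\Lambda$.

\begin{lemma}\label{L:hat}
The graph $\hX$ is hyperbolic, with a constant depending only on $\delta_S$.
\end{lemma}

\begin{proof}
The sections $\sigma^H$ are connected and isometrically embedded in $\X(\Orb)$. They are therefore uniformly quasiconvex, by Theorem~\ref{T:orbifold}. The graph obtained from them as in Proposition~\ref{P:cone} is quasi-isometric to $\hX$, with universal constants.
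\end{proof}

\subsection{The subgroup and the twist at a vertex}
For $2\leq k\leq n-1$, the tree $T_{\alpha_k}$ is the Bass--Serre tree of $\Lambda=I_k*_{\langle b_k\rangle}O_k$. Let $i_k$ and $o_k$ be the adjacent vertices with stabilizers $I_k$ and $O_k$. Let $o_n$ be the cusp with stabilizer $O_n=\langle b_n\rangle$. Every curve is carried by a braid to exactly one $\alpha_k$. So each $G$--orbit of vertices of $\hX$ contains exactly one of the vertices $i_k,o_k$, and every vertical edge is a translate of some $[i_k,o_k]$. The strips are the translates of $i_2$. Define
\begin{align*}
P_{o_k}&=\B_k, & \theta_{o_k}&=\Delta_k^2 & &(2\leq k\leq n),\\
P_{i_k}&=\langle s_0,\dots,s_{k-1}\rangle, & \theta_{i_k}&=b_k^{-1}\Delta_k^2 & &(2\leq k\leq n-1).
\end{align*}
In each case $\theta_u$ centralizes $\Lambda_u$. Moreover, $\theta_u^2$ is a nontrivial central element of $P_u$. For $u=i_k$ this follows from \eqref{E:Dk}, since $\theta_{i_k}$ is central in $I_k\rtimes\B_k$ and $A$ has index two in $G$.

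\begin{lemma}\label{L:stab}
If $u$ is one of the vertices $o_k,i_k$, then its stabilizer $G_u$ normalizes $P_u$ and centralizes $\theta_u$.
\end{lemma}

\begin{proof}
Let $N_k$ be the stabilizer of $\alpha_k$ in $\B_n$, so that $N_n=\B_n$. An element of $N_k$ is represented by a homeomorphism that preserves the disk bounded by $\alpha_k$ and fixes the basepoint, which lies outside that disk. It therefore normalizes $\B_k$, commutes with $\Delta_k^2$, and fixes $o_k$. It follows that $G_{o_k}=O_k\rtimes N_k$. Since $O_k$ centralizes $\B_k$, the lemma holds for $o_k$.

The image of $G_{i_k}$ in $\B_n$ lies in $N_k$. Also $G_{i_k}\cap\Lambda=I_k$, and $\B_k$ fixes $i_k$. So $I_k\rtimes\B_k$ is the set of elements of $G_{i_k}$ with image in $\B_k$, and it is normal in $G_{i_k}$. By \eqref{E:Dk}, so is $P_{i_k}$. Finally, by (T1), $\theta_{i_k}$ is the only element of $G$ that maps to $\Delta_k^2$ and centralizes $I_k$. These two properties are preserved under conjugation by $G_{i_k}$.
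\end{proof}

We may therefore define $P_u$ and $\theta_u$ for every vertex of $\hX$ by the rules
\[ P_{gu}=gP_ug^{-1},\qquad \theta_{gu}=g\theta_ug^{-1}\qquad(g\in G).\]
The element $\theta_u$ centralizes $\Lambda_u$ and fixes $u$. Its image in $\B_n$ is the Dehn twist in $\alpha$ if $u\in T_\alpha$, and is $\Delta_n^2$ if $u$ is a cusp. From the case of $[i_k,o_k]$ we see that for every vertical edge $[u,v]$,
\begin{equation}\label{E:edge}
\theta_u=b\,\theta_v\quad\text{for a generator $b$ of the stabilizer of $[u,v]$ in $\Lambda$.}
\end{equation}
In particular, $\theta_v$ fixes every vertical neighbor of $v$.

\begin{lemma}\label{L:commute}
If $u$ and $v$ are adjacent in $\hX$, then $\theta_u$ and $\theta_v$ commute.
\end{lemma}

\begin{proof}
For a vertical edge this follows from \eqref{E:edge}, since $b\in\Lambda_v$.

Suppose that the edge is horizontal, given by a vertex $w\in T_{\{\alpha,\beta\}}$. The Dehn twists in $\alpha$ and $\beta$ commute, so the commutator $[\theta_u,\theta_v]$ lies in $\Lambda$. It centralizes $\Lambda_w\leq\Lambda_u\cap\Lambda_v$, so it is trivial by (T1).

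In the remaining case we may assume that $u=o_n$, so that $b_n\in\Lambda_v$. The element $b_n^{-1}\Delta_n^2$ is central in $G$, and $\theta_v$ commutes with $b_n$. Hence $\theta_v$ commutes with $\Delta_n^2=\theta_u$.
\end{proof}

\begin{lemma}\label{L:fixed}
Let $u$ be a vertex of $\hX$ that is not a strip, and let $m\neq0$.
\begin{enumerate}
\item Every vertex fixed by $\theta_u^m$ is within distance $3$ of $u$.
\item If $\theta_w^m=\theta_u^m$, then $w=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $u$ be a cusp, say $u=o_n$. Then $\theta_u$ acts on $\hX$ as $b_n$ does. The element $b_n^m$ fixes only $u$ and its neighbors, which proves (1). In (2), the image of $\theta_w^m$ in $\B_n$ shows that $w$ is a cusp. It is fixed by $\theta_u^m$, so $w=u$.

Now let $u\in T_\alpha$. We claim that if $w\neq u$ is a vertex of $T_\alpha$ fixed by $\theta_u^m$, then $d(u,w)\leq2$ and $\theta_w^m\neq\theta_u^m$. The geodesic $[u,w]$ in $T_\alpha$ is fixed pointwise. Let $[u,v]$ be its first edge. By \eqref{E:edge} we have $\theta_u^m=b^m\theta_v^m$, so $\theta_u^m$ acts on the edges at $v$ as $b^m$ does.

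If $v$ is not a strip, then by (T2) the only edge at $v$ fixed by $b^m$ is $[u,v]$. So $w=v$, and the claim holds.

If $v$ is a strip, let $u'$ be its other neighbor. An involution $t\in\Lambda_v$ exchanges $u$ and $u'$, inverts $b$, and commutes with $\theta_v$. Conjugating \eqref{E:edge} by $t$ gives $\theta_{u'}=b^{-1}\theta_v$, and so $\theta_u^m=b^{2m}\theta_{u'}^m$. Since $u'$ is not a strip, the only edge at $u'$ fixed by $\theta_u^m$ is $[v,u']$. So $w$ is $v$ or $u'$, and again the claim holds.

If $\theta_w^m=\theta_u^m$, then comparing images in $\B_n$ shows that $w\in T_\alpha$. As $w$ is fixed by $\theta_u^m$, the claim gives (2).

For (1), it suffices to show that a fixed vertex $w\notin T_\alpha$ has a fixed neighbor in $T_\alpha$. If $w$ is a cusp, it has exactly one neighbor in $T_\alpha$, and that neighbor is fixed. Otherwise $w\in T_\beta$ with $\beta\neq\alpha$. A nonzero power of the twist in $\alpha$ fixes $\beta$, so $\alpha$ and $\beta$ are disjoint. By (T3), the neighbors of $w$ in $T_\alpha$ form a nonempty subtree $c_\alpha(c_\beta^{-1}(w))$. This subtree is invariant under $\theta_u^m$, so its vertex nearest to $u$ is fixed.
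\end{proof}

\section{Hyperbolicity of the graph of parabolic subgroups}\label{S:final}

It remains to compare $\hX$ with $\Cpar(A)$. If $u$ is not a strip, then $P_u$ is a proper irreducible parabolic subgroup, and we write $z_u=z_{P_u}$. Recall that $\theta_u^2$ is a nonzero power of $z_u$.

\begin{lemma}\label{L:centralizer}
Suppose that $u$ is not a strip and that $g\in A$. The following are equivalent:
\begin{enumerate}
\item $g$ commutes with $z_u$;
\item $g$ commutes with $\theta_u^2$;
\item $g$ fixes $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $\theta_{gu}^2=\theta_u^2$, and (3) follows from Lemma~\ref{L:fixed}(2). If (3) holds, then $g$ normalizes $P_u$, so it conjugates $z_u$ to $z_u^{\pm1}$. Conjugation preserves the exponent sum, which gives (1).
\end{proof}

\begin{lemma}\label{L:adjacent}
Suppose that neither $u$ nor $v$ is a strip. If $d(u,v)\leq1$, then $z_u$ and $z_v$ commute. If $z_u$ and $z_v$ commute, then $d(u,v)\leq3$.
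\end{lemma}

\begin{proof}
If $d(u,v)\leq1$, then $\theta_v^2\in A$ commutes with $\theta_u^2$ by Lemma~\ref{L:commute}. By Lemma~\ref{L:centralizer} for $u$, it commutes with $z_u$. By Lemma~\ref{L:centralizer} for $v$, with $g=z_u$, the elements $z_u$ and $z_v$ commute.

If $z_u$ and $z_v$ commute, then $\theta_u^2$ commutes with $z_v$, and so fixes $v$. Now apply Lemma~\ref{L:fixed}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:model}]
As before, put $u^\circ=u$ if $u$ is not a strip, and let $u^\circ$ be a vertical neighbor of $u$ if it is. Define $\Psi(u)=P_{u^\circ}$.

We first show that $\Psi$ is onto. A connected proper subdiagram containing both $s_0$ and $s_1$ is $\{s_0,\dots,s_{k-1}\}$ for some $3\leq k\leq n-1$, and it generates $P_{i_k}$. Any other connected subdiagram omits $s_0$, possibly after conjugation by $t_1$. It is then an interval $\{s_i,\dots,s_j\}$, and the subgroup it generates is conjugate in $\B_n$ to $P_{o_k}$ with $k=j-i+2$. The set of subgroups $P_u$, for $u$ not a strip, is invariant under $G$. It therefore contains every vertex of $\Cpar(A)$.

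Next let $u,v$ be adjacent. We show that $\Psi(u)$ and $\Psi(v)$ are equal or adjacent. By Lemma~\ref{L:adjacent} we may assume that $u\in T_\alpha$ is a strip. Then $v$ is not a cusp, since the dihedral group $\Lambda_u$ contains no cusp subgroup.

If the edge is vertical, we may translate so that $u=i_2$. Then $u^\circ$ and $v$ lie in $\{o_2,t_1o_2\}$. The corresponding subgroups are $\langle s_1\rangle$ and $\langle s_0\rangle$, which commute.

If the edge is horizontal, it is given by a vertex $w\in T_{\{\alpha,\beta\}}$. The disk bounded by $\alpha$ contains no other curve, so $w$ is the same region as $u$, and both of its edges are dual to $\alpha$. One of its two neighbors maps to $u^\circ$ under $c_\alpha$ and to $v$ under $c_\beta$. Thus $v$ is adjacent to $u^\circ$. Also $v$ is not a strip, since its region contains a lift of $\alpha$. So Lemma~\ref{L:adjacent} applies to $u^\circ$ and $v$. This proves the first inequality.

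Finally, if $\Psi(u)$ and $\Psi(v)$ are equal or adjacent, then $d(u^\circ,v^\circ)\leq3$ by Lemma~\ref{L:adjacent}, and so $d(u,v)\leq5$. For general $u,v$, apply this to preimages of the consecutive vertices of a geodesic in $\Cpar(A)$. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} and Corollary~\ref{C:main}]
By Theorem~\ref{T:model}, the graph $\Cpar(A)$ is connected and quasi-isometric to $\hX$, which is hyperbolic by Lemma~\ref{L:hat}. This proves the theorem. An irreducible Artin group of spherical type and rank at least three is of type $A_n$, $B_n$ or $D_n$, or is one of the six listed in the corollary. The first two families are covered by \cite{MM} and \cite{CC}.
\end{proof}

\begin{remark}
The hyperbolicity constant we obtain depends only on $\delta_S$. The proof of Theorem~\ref{T:GLP} in \cite{GLP} uses only the hyperbolicity constant of curve graphs and the constant in the bounded geodesic image theorem. Both can be chosen independently of the surface \cite{Bow,Webb}. So the constant in Theorem~\ref{T:main} can be chosen independently of $n$.
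\end{remark}

\begin{thebibliography}{99}

\bibitem{All} D. Allcock, \emph{Braid pictures for Artin groups}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem{Bow} B. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014).

\bibitem{BS} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972).

\bibitem{CC} M. Calvez and B. A. Cisneros de la Cruz, \emph{Curve graphs for Artin--Tits groups of type $B$, $\widetilde A$ and $\widetilde C$ are hyperbolic}, Trans. London Math. Soc. 8 (2021).

\bibitem{CW1} M. Calvez and B. Wiest, \emph{Curve graphs and Garside groups}, Geom. Dedicata 188 (2017).

\bibitem{CW2} M. Calvez and B. Wiest, \emph{Hyperbolic structures for Artin--Tits groups of spherical type}, Contemp. Math. 766 (2021).

\bibitem{CP} J. Crisp and L. Paris, \emph{Artin groups of type $B$ and $D$}, Adv. Geom. 5 (2005).

\bibitem{CGGW} M. Cumplido, V. Gebhardt, J. Gonz\'alez-Meneses and B. Wiest, \emph{On parabolic subgroups of Artin--Tits groups of spherical type}, Adv. Math. 352 (2019).

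\bibitem{DHS} F. Dahmani, M. Hagen and A. Sisto, \emph{Dehn filling Dehn twists}, Proc. Roy. Soc. Edinburgh Sect. A 151 (2021).

\bibitem{Del} P. Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972).

\bibitem{GLP} F. G\"ultepe, C. J. Leininger and W. Pho-on, \emph{A universal Cannon--Thurston map and the surviving curve complex}, Trans. Amer. Math. Soc. Ser. B 9 (2022).

\bibitem{HMS} M. Hagen, A. Martin and A. Sisto, \emph{Extra-large type Artin groups are hierarchically hyperbolic}, Math. Ann. 388 (2024).

\bibitem{KR} I. Kapovich and K. Rafi, \emph{On hyperbolicity of free splitting and free factor complexes}, Groups Geom. Dyn. 8 (2014).

\bibitem{KLS} A. Kent, C. J. Leininger and S. Schleimer, \emph{Trees and mapping class groups}, J. Reine Angew. Math. 637 (2009).

\bibitem{LMS} C. J. Leininger, M. Mj and S. Schleimer, \emph{The universal Cannon--Thurston map and the boundary of the curve complex}, Comment. Math. Helv. 86 (2011).

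\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013).

\bibitem{Mit} M. Mitra, \emph{Cannon--Thurston maps for trees of hyperbolic metric spaces}, J. Differential Geom. 48 (1998).

\bibitem{MjS} M. Mj and P. Sardar, \emph{A combination theorem for metric bundles}, Geom. Funct. Anal. 22 (2012).

\bibitem{Sor} I. Soroko, \emph{Artin groups of types $F_4$ and $H_4$ are not commensurable with that of type $D_4$}, Topology Appl. 300 (2021).

\bibitem{TWZ} S. P. Tan, Y. L. Wong and Y. Zhang, \emph{Generalizations of McShane's identity to hyperbolic cone-surfaces}, J. Differential Geom. 72 (2006).

\bibitem{Thu} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\bibitem{Webb} R. Webb, \emph{Uniform bounds for bounded geodesic image theorems}, J. Reine Angew. Math. 709 (2015).

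\end{thebibliography}

\end{document}
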